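\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\pgl}{\mathfrak{pgl}}
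\newcommand{\ra}{\rightarrow}
\newcommand{\semi}{_{\mathrm{ss}}}
\newcommand{\nilp}{_{\mathrm{nil}}}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\PGL{PGL}

\begin{document}
\title[Jordan decompositions for representations]{Jordan decompositions for representations of reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to bad characteristic the Kac--Weisfeiler reduction of an arbitrary \(p\)-character to a nilpotent one. The reduced enveloping algebra is a matrix algebra over that of the centralizer of the semisimple part whenever the root system of this centralizer is closed, even if the centralizer lies in no proper parabolic subgroup. We deduce the Kac--Weisfeiler divisibility conjecture, stated with Lie-algebra stabilizers, for every reductive group in odd characteristic and every simply laced group in characteristic \(2\). We also show that its original form, stated with orbit dimensions, fails for \(\mathsf E_8\) at each bad prime.
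\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a connected reductive group over an algebraically closed field \(k\) of characteristic \(p>0\). Every simple module for its Lie algebra \(\fg\) is a module for exactly one of the reduced enveloping algebras
\[
U_\chi(\fg)=U(\fg)/(x^p-x^{[p]}-\chi(x)^p\mid x\in\fg),\qquad \chi\in\fg^*.
\]
The main use of a Jordan decomposition \(\chi=\chi\semi+\chi\nilp\) in this theory is to reduce to the case where \(\chi\) is nilpotent. If \(H=C_G(\chi\semi)^\circ\) is a Levi subgroup, then parabolic induction is a Morita equivalence between \(U_\chi(\fh)\) and \(U_\chi(\fg)\), by Weisfeiler and Kac \cite[Theorem 2]{WK71} and Friedlander and Parshall \cite[Theorem 3.2]{FP88}. This covers every \(\chi\) when \(p\) is good. It is the first step in Premet's proof \cite{Pre95} of the Kac--Weisfeiler conjecture, according to which \(p^{\dim(G\cdot\chi)/2}\) divides the dimension of every \(U_\chi(\fg)\)-module. That theorem assumes that \(p\) is good, together with some milder conditions.

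Jordan decompositions in \(\fg^*\) exist in every characteristic, by work of Kac and Weisfeiler \cite{KW76} as extended and corrected by Spice and Tsai \cite{ST26}. When \(p\) is bad, however, \(H\) need not be a Levi subgroup. For example, it can have type \(\mathsf A_4\times\mathsf A_4\) when \(G\) has type \(\mathsf E_8\) and \(p\) equals \(5\). There is then no parabolic subgroup from which to induce, and, to our knowledge, no reduction to the nilpotent case has been available. We show that the reduction holds nonetheless.

Write \(\fg_\chi=\{x\in\fg\mid\chi([x,\fg])=0\}\) and \(d(\chi)=\frac12\dim(\fg/\fg_\chi)\). Thus \(2d(\chi)\) equals \(\dim(G\cdot\chi)\) exactly when the centralizer of \(\chi\) is smooth.

\begin{theorem}\label{thm:main}
Let \(\chi=\chi\semi+\chi\nilp\) be a Jordan decomposition in \(\fg^*\). Put \(H=C_G(\chi\semi)^\circ\), \(m=\frac12\dim(G/H)\), and \(\eta=\chi\nilp|_\fh\). Write \(\Psi\subset\Phi\) for the root systems of \(H\) and \(G\).
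\begin{enumerate}
\item\label{morita} If \(\Psi\) is closed in \(\Phi\), then there is an isomorphism of \(k\)-algebras
\[
U_\chi(\fg)\cong\Mat_{p^m}(U_\eta(\fh)).
\]
\item\label{div} If \(p\) is odd, or if \(\Psi\) is closed in \(\Phi\), then \(p^{d(\chi)}\) divides the dimension of every finite-dimensional \(U_\chi(\fg)\)-module.
\item\label{false} Suppose that \((G,p)\) is one of \((\mathsf G_2,2)\), \((\mathsf F_4,3)\), \((\mathsf E_8,2)\), \((\mathsf E_8,3)\), and \((\mathsf E_8,5)\). Then, for a suitable \(\chi\), there is a simple \(U_\chi(\fg)\)-module of dimension less than \(p^{\dim(G\cdot\chi)/2}\).
\end{enumerate}
\end{theorem}

There is no hypothesis on the isogeny type of \(G\) or on invariant forms. The subsystem \(\Psi\) is automatically closed unless \(p=2\) and \(\Phi\) has a doubly laced component, or \(p=3\) and \(\Phi\) has a component of type \(\mathsf G_2\) \cite[Remark 7.1]{ST26}. In particular, \ref{morita} and \ref{div} hold for all \(\chi\) and all \(p\) in types \(\mathsf D\) and \(\mathsf E\). In the example above, with \(\chi\) semisimple, the dimensions of the simple \(U_\chi(\fg)\)-modules are \(5^{100}\) times those of the simple restricted \(\fh\)-modules.

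The exponent \(d(\chi)\) is the one proposed by Premet in \cite[\S4.4, Question 1]{Pre95}. Part \ref{false} shows that it is needed even when \(\fg\) is a simple Lie algebra. For nilpotent \(\chi\), part \ref{div} follows from the deformation argument of Premet and Skryabin \cite{PS99}, and we claim no novelty there. Shi \cite{Shi26} has recently determined when the analogue of \ref{div} holds for a restricted Lie algebra of dimension less than \(p\); it can fail for the Lie algebra of a non-reductive group.

Our method does not handle non-closed \(\Psi\), which is also the source of the non-uniqueness of Jordan decompositions found in \cite[\S\S7--8]{ST26}. Apart from a direct proof of \ref{div} for \(\mathsf G_2\) in characteristic \(3\), we leave this case open.

\begin{conjecture}\label{conj:main}
For arbitrary \(\chi\), there is a nilpotent \(\eta'\in\fh^*\) such that \(U_\chi(\fg)\cong\Mat_{p^m}(U_{\eta'}(\fh))\) and \(\dim\fh_{\eta'}=\dim\fg_\chi\).
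\end{conjecture}

Theorem \ref{thm:main}\ref{morita} is an analogue of Soergel's description of non-integral blocks of category \(\cO\) \cite{Soe90}, and of the endoscopic equivalences of Lusztig and Yun \cite{LY20}. We owe to \cite{Soe90,AJS94,Fie06} the idea of deforming over \(\ft^*\) and localizing to subgroups of small rank, and to \cite{Kos78} the Whittaker modules that we use for normalization.

The paper is arranged as follows. Section \ref{sec:prep} collects preliminaries, and Section \ref{sec:reduction} reduces Theorem \ref{thm:main}\ref{morita} to simply laced groups and \(\mathsf F_4\). We then let \(\chi\semi\) vary. Outside a set of codimension \(3\) its centralizer is a Levi subgroup of both \(G\) and \(H\), and in Section \ref{sec:local} we use this to build Morita equivalences locally. In Section \ref{sec:glue} we rigidify these equivalences, glue them, and extend the result across the missing set, which contains the character of interest. Sections \ref{sec:div} and \ref{sec:false} prove Theorem \ref{thm:main}\ref{div} and \ref{false}.

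\section{Notation and preparation}\label{sec:prep}

Lie algebras are denoted by Fraktur letters, and modules are finitely generated. A bimodule is \emph{invertible} if it defines a Morita equivalence. Fix a maximal torus \(T\) and a Borel subgroup \(B=TN\) of \(G\), with roots \(\Phi\supset\Phi^+\) and opposite nilradical \(\fn^-\). Choose root vectors \(e_\alpha\) from a Chevalley system, so that \([e_\alpha,e_{-\alpha}]=h_\alpha:=d\alpha^\vee(1)\).

A subsystem \(\Theta\subset\Phi\) is \emph{closed} if \((\Theta+\Theta)\cap\Phi\subset\Theta\), and \emph{parabolic} if \(\Q\Theta\cap\Phi=\Theta\). A closed subsystem is the root system \(\Phi_K\) of a connected reductive subgroup \(K\supset T\). The \(T\)-stable complement \(\fk^\perp\) to \(\fk\) in \(\fg\) is then \(K\)-stable, so extension by zero embeds \(\fk^*\) equivariantly in \(\fg^*\). Put
\[
B_K=B\cap K,\qquad N_K=N\cap K,\qquad Y_K=(\fk/\fn_K)^*.
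\]
Restriction \(Y_K\ra\ft^*\) is \(B_K\)-invariant. Let \(\psi_K\in Y_K\) take the value \(1\) on \(e_{-\alpha}\) for each simple root \(\alpha\) of \(B_K\), and vanish on \(\ft\) and on all other root spaces.

For \(\xi\in\ft^*\), the root system of \(C_G(\xi)^\circ\) is \(\Phi_\xi=\{\alpha\mid\xi(h_\alpha)=0\}\) \cite[Lemma 3.1]{KW76}. Its dual is always closed in \(\Phi^\vee\). By the definition of a Jordan decomposition \cite[Remark 2.1]{ST26}, in Theorem \ref{thm:main} we may choose \(T\) and \(B\) so that \(\chi\semi\in\ft^*\), and \(\chi\nilp\) vanishes on \(\fb\) and on the root spaces outside \(\Psi=\Phi_{\chi\semi}\).

The definition of \(U_\zeta(\fg)\) makes sense for \(\zeta\in\fg^*\otimes R\), where \(R\) is any commutative \(k\)-algebra, and gives a free \(R\)-module of rank \(p^{\dim\fg}\). If \(\zeta\in Y_K(R)\), and \(\lambda\in\ft^*\otimes R\) satisfies
\begin{equation}\label{eq:AS}
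\lambda(h)^p-\lambda(h^{[p]})=\zeta(h)^p\qquad(h\in\ft),
\end{equation}
then we have the baby Verma module \(Z^K(\lambda)=U_\zeta(\fk)\otimes_{U_\zeta(\fb_K)}R_\lambda\). Over an algebraically closed field, every simple \(U_\zeta(\fk)\)-module is a quotient of one of these.

For semisimple, simply connected groups, the next lemma follows from Premet's theorem on support varieties \cite{Pre97}. We give a short proof that applies to all reductive groups.

\begin{lemma}\label{lem:free}
Let \(\zeta\in\fg^*\), and let \(\fu\subset\fg\) be a \(p\)-nilpotent restricted subalgebra such that \(\zeta\) vanishes on \([\fu,\fu]\) and \(\fu^{[p]}\). If \(\fu\cap\fg_\zeta=0\), then every \(U_\zeta(\fg)\)-module \((\pi,M)\) is free over \(U_\zeta(\fu)\).
\end{lemma}

\begin{proof}
The elements \(x-\zeta(x)\) identify \(U_\zeta(\fu)\) with the local algebra \(U_0(\fu)\). By the rank-variety criterion for projectivity \cite[\S6]{FP88}, it suffices to show, for each non-zero \(x\in\fu\) with \(x^{[p]}=0\), that all Jordan blocks of \(X=\pi(x)-\zeta(x)\) have size \(p\).

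Choose \(y\in\fg\) with \(\zeta([y,x])=1\), and lift it to a point \(g\in G(k[s]/(s^{p+1}))\). Put \(X_s=\pi(\Ad(g)x)-\zeta(x)\). Then
\[
X_s^p=(\zeta(\Ad(g)x)-\zeta(x))^p=s^p.
\]
The map \(\fg\ra\pgl(M)\) induced by \(\pi\) is restricted, so it comes from a homomorphism \(G_1\ra\PGL(M)\) on the Frobenius kernel, and \(\pi:\fg\ra\End(M)\) is \(G_1\)-equivariant. Modulo \(s^p\), the point \(g\) lies in \(G_1\), and so \(X_s\) is conjugate to \(X\). Thus \(X_s\) is conjugate to \(X+s^pX'\) for some \(X'\in\End(M)\). Taking \(p\)th powers gives \(\sum_iX^iX'X^{p-1-i}=1\). Hence the kernel of \(X\) lies in the image of \(X^{p-1}\), as required.
\end{proof}

Part \ref{ind} below is the reduction theorem of \cite{WK71,FP88}, in the generality that we need.

\begin{lemma}\label{lem:levi}
Let \(\Phi_K\) be closed, and let \(\zeta\in Y_K(R)\) be such that \(\zeta(h_\beta)\) is a unit for all \(\beta\in\Phi\setminus\Phi_K\).
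\begin{enumerate}
\item\label{stab} If \(R=k\), then \(\fg_\zeta=\fk_\zeta\).
\item\label{ind} Suppose that \(\fk\) is the degree-zero part of a \(\Z\)-grading of the Lie algebra \(\fg\) in which root vectors are homogeneous. Let \(\fu\) be the positive part. Then \(I=U_\zeta(\fg)/U_\zeta(\fg)\fu\) is an invertible \((U_\zeta(\fg),U_\zeta(\fk))\)-bimodule, free of rank \(p^{\dim\fu}\) over \(U_\zeta(\fk)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For the form \(\zeta([\cdot,\cdot])\), the spaces \(\fk\) and \(\fk^\perp\) are orthogonal and \(\fn\) is isotropic. The matrix \((\zeta([e_\beta,e_{-\gamma}]))\), indexed by \(\Phi^+\setminus\Phi_K\), is triangular with respect to height and has diagonal entries \(\zeta(h_\beta)\). Thus the form is non-degenerate on \(\fk^\perp\), which gives \ref{stab}.

In \ref{ind}, freeness follows from the PBW theorem. The bijectivity of \(U_\zeta(\fg)\ra\End_{U_\zeta(\fk)}(I)\) can be checked on geometric fibres, so we may take \(R=k\). By \ref{stab} and Lemma \ref{lem:free}, the space \(\Hom(I,M)=M^\fu\) has dimension \(p^{-\dim\fu}\dim M\) for every module \(M\). Therefore \(I\) is a projective generator, and the inclusion \(U_\zeta(\fk)\subset I^\fu\) is an equality.
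\end{proof}

\begin{lemma}\label{lem:geom}
Let \(\Phi_K\) be closed.
\begin{enumerate}
\item\label{slice} The action map \(B\times^{B_K}Y_K\ra Y_G\) is an isomorphism over the open set \(\{\xi\in\ft^*\mid\Phi_\xi\subset\Phi_K\}\).
\item\label{flat} The map \(B\times\ft^*\ra Y_G\), \((b,\xi)\mapsto b\cdot(\xi+\psi_G)\), is flat, and its image is dense in every fibre of \(Y_G\ra\ft^*\). Each \(C_G(\xi+\psi_G)\) has dimension \(\dim T\).
\item\label{conj} If \(\Phi_\xi\subset\Phi_K\), then \(\xi+\psi_K\) and \(\xi+\psi_G\) are \(B\)-conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
In \ref{slice}, the source is the product of \(Y_K\) and the root groups indexed by \(\Phi^+\setminus\Phi_K\). Thus source and target are affine spaces over \(\ft^*\), each with one coordinate for every \(\gamma\in\Phi^+\). By \(T\)-equivariance, the coordinate \(\gamma\) on the target pulls back to a multiple of the coordinate \(\gamma\) on the source, plus a polynomial in coordinates of smaller height. The multiple is \(1\) if \(\gamma\in\Phi_K\) and \(\pm\xi(h_\gamma)\) otherwise. This proves \ref{slice}.

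Let \(\Omega\subset(\fg/\fb)^*\) be the \(B\)-stable open set on which all simple-root coordinates are non-zero, and let \(\Omega_1\) be the affine subspace on which they all equal \(1\). By the Bruhat decomposition, an element of \(G(k)\) that carries a point of \(\Omega\) into \((\fg/\fb)^*\) lies in \(B(k)\). There are finitely many nilpotent orbits in \(\fg^*\) in every characteristic; the last cases were settled in \cite{HS85,Xue14}. Thus \(B\) has a dense orbit in \(\Omega\), and so \(N\) has a dense orbit in \(\Omega_1\). Orbits of a unipotent group on an affine variety are closed, so this orbit is all of \(\Omega_1\). It follows that \(B\cdot\psi_G=\Omega\) and \(\dim C_G(\psi_G)=\dim T\).

For \(s\ne0\), the element \(s\xi+\psi_G\) is \(T\)-conjugate to \(s(\xi+\psi_G)\). Letting \(s\) tend to \(0\) gives \(\dim C_G(\xi+\psi_G)\le\dim T\). Since the fibres of \(Y_G\ra\ft^*\) have dimension \(\dim N\), equality holds, and \(B\cdot(\xi+\psi_G)\) is dense in its fibre. The map in \ref{flat} is therefore a map of smooth varieties whose non-empty fibres all have the expected dimension, so it is flat. Finally, by \ref{slice} and \ref{flat}, both elements in \ref{conj} have dense \(B\)-orbits in the fibre over \(\xi\).
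\end{proof}

\section{Reduction to simply laced groups and \texorpdfstring{$\mathsf F_4$}{F4}}\label{sec:reduction}

Until the end of Section \ref{sec:glue}, we assume that \(\Psi\) is closed, so that \(\chi\) lies in \(Y_H\). The finite group \(\Gamma=X^*(G)/pX^*(G)\) acts on \(U_\chi(\fg)\) and \(U_\chi(\fh)\) by \(x\mapsto x+d\gamma(x)\). We shall prove the following statement.

\begin{theorem}\label{thm:bimod}
Suppose that \(\Phi\) is irreducible, and that \(X^*(T)/\Z\Phi\) and \(X_*(T)/\Z\Phi^\vee\) are torsion free. Then there is a \(\Gamma\)-equivariant, invertible \((U_\chi(\fg),U_\chi(\fh))\)-bimodule, free of rank \(p^m\) over \(U_\chi(\fh)\), on which the two actions of \(\Lie Z(G)\) agree.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:bimod} implies Theorem \ref{thm:main}\ref{morita}]
Let \(G_{\rm sc}\) be the simply connected cover of the derived group of \(G\), with maximal torus \(T_{\rm sc}\). Put
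\[
\tilde G=(G_{\rm sc}\times T_{\rm sc})/Z(G_{\rm sc}),\qquad
G'=\tilde G\times_{G_{\rm ad}}G,\qquad
G''=\tilde G\times(G'/G_{\rm sc}).
\]
Then \(G'\) is an extension of \(G\) by a central torus, and is a subgroup of \(G''\) with the same derived group. Inflate \(\chi\) to \(\fg'\) and extend it to \(\fg''\); this does not change \(\Psi\). The group \(G''\) is a product of a torus and groups to which Theorem \ref{thm:bimod} applies. Taking tensor products, we see that the conclusion of that theorem holds for \(G''\).

Let \(D\) be a complement to the maximal torus of \(G'\) in that of \(G''\), and put \(\Gamma_0=X^*(G''/G')\otimes\F_p\). Then \(U_\chi(\fd)\) is the algebra of functions on a \(\Gamma_0\)-torsor, and multiplication \(U_\chi(\fd)\otimes U_\chi(\fg')\ra U_\chi(\fg'')\) is bijective. Hence \(M\mapsto M^{\Gamma_0}\) is an equivalence from \(\Gamma_0\)-equivariant \(U_\chi(\fg'')\)-modules to \(U_\chi(\fg')\)-modules, and it divides dimensions by \(|\Gamma_0|\). The same holds for \(\fh''\) and \(\fh'\). We obtain an equivalence from \(U_\chi(\fh')\)-modules to \(U_\chi(\fg')\)-modules that multiplies dimensions by \(p^m\) and respects the action of \(\ker(\fg'\ra\fg)\). It restricts to an equivalence \(P\otimes-\) from \(U_\chi(\fh)\)-modules to \(U_\chi(\fg)\)-modules.

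A projective right module \(P\) is determined by the numbers \(\dim(P\otimes M)\) with \(M\) simple. Thus \(P\) is free of rank \(p^m\), and \(U_\chi(\fg)\cong\Mat_{p^m}(U_\chi(\fh))\). Finally, the \(h_\alpha\) with \(\alpha\in\Psi\) span a restricted subalgebra of \(\ft\) on which \(\chi\) vanishes, so \eqref{eq:AS}, with \(\zeta=\chi\), has a solution \(\lambda\) that vanishes on them. This is a character of \(\fh\), and \(x\mapsto x+\lambda(x)\) gives an isomorphism \(U_\chi(\fh)\ra U_\eta(\fh)\).
\end{proof}

We now take \(G\) as in Theorem \ref{thm:bimod}. If \(\Psi\) is parabolic, then the bimodule of Lemma \ref{lem:levi}\ref{ind} has the required properties. Otherwise, there is a component \(\Phi_0\) of \(\Q\Psi\cap\Phi\) in which \(\Psi_0=\Psi\cap\Phi_0\) is a proper subsystem of full rank. The index of \(\Z\Psi_0^\vee\) in \(\Z\Phi_0^\vee\) is divisible by \(p\), since \(\chi\) does not kill all the coroots of \(\Phi_0\). Suppose that \(\Phi\) is not simply laced. Then neither is \(\Phi_0\), which cannot have type \(\mathsf A\). Both \(\Psi_0\) and \(\Psi_0^\vee\) are closed, and the list of closed subsystems of full rank \cite{BdS49} leaves only two possibilities for \((\Phi_0,\Psi_0,p)\), namely, \((\mathsf F_4,\mathsf A_2\times\mathsf A_2,3)\) and \((\mathsf G_2,\mathsf A_1\times\mathsf A_1,2)\).

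The second is handled by a grading that reflects the well-known isomorphism \(\fg\cong\mathfrak{psl}_4\). The roots of \(\mathsf G_2\) are the images of the twelve vectors \(\pm\epsilon_i\pm\epsilon_j\) in \(\Z^3/\Z(1,1,1)\). A relation \(\alpha+\beta=\gamma\) among roots lifts to \(\Z^3\) unless all three roots are short, and in that case \([e_\alpha,e_\beta]=\pm2e_\gamma=0\). Thus \(\fg\) is \(\Z^3\)-graded. We may suppose that \(\Psi\) is the image of \(\{\pm\epsilon_1\pm\epsilon_2\}\), and then Lemma \ref{lem:levi}\ref{ind} applies to the grading by the coefficient of \(\epsilon_3\).

For the rest of the proof of Theorem \ref{thm:bimod}, we may therefore assume that \emph{\(\Phi\) is simply laced, or \(\Phi\) has type \(\mathsf F_4\) and \(p=3\)}. Levi subgroups are understood to contain \(T\). Write \(\rho_\Sigma\) for the half-sum of a set \(\Sigma\) of roots, and put \(\Psi^+=\Psi\cap\Phi^+\).

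\begin{lemma}\label{lem:roots}\hfill
\begin{enumerate}
\item\label{three} If \(\alpha_1,\dotsc,\alpha_r\) are linearly independent roots and \(r\le3\), then the \(h_{\alpha_i}\) are linearly independent, and their span contains \(h_\gamma\) for every root \(\gamma\in\sum\Q\alpha_i\).
\item\label{nu} There is \(\nu\in\Z\Phi\) such that \(\langle\nu,\alpha^\vee\rangle\equiv\langle\rho_{\Phi^+}-\rho_{\Psi^+},\alpha^\vee\rangle\pmod p\) for all \(\alpha\in\Psi\).
\item\label{two} If \(L\) is a Levi subgroup of semisimple rank at most \(2\), and \(\xi\in\ft^*\) kills its coroots, then \(p^{\dim N_L}\) divides the dimension of every \(U_{\xi+\psi_L}(\fl)\)-module.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{three}, put \(\Theta=\Phi\cap\sum\Q\alpha_i\). Our assumption implies that \(p\) is good for \(\Theta\), so the \(\alpha_i^\vee\) generate a subgroup of \(\Z\Theta^\vee\) of index prime to \(p\) \cite[\S I.4]{SS70}. Since \(\Z\Theta^\vee\) is a direct summand of \(X_*(T)\), the claim follows.

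For \ref{nu}, take \(\nu=(1-p)(\rho_{\Phi^+}-\rho_{\Psi^+})\) if \(p\) is odd. If \(p=2\), then \(\Phi\) is simply laced, and we identify roots with coroots. By linear algebra over \(\F_2\), we must show that, if \(\gamma\in\Z\Psi\) pairs evenly with \(\Z\Phi\), then its heights with respect to \(\Phi^+\) and \(\Psi^+\) have the same parity. Write \(\gamma=\sum n_i\alpha_i\) in the simple roots of either system. The nodes with \(n_i\) odd span a subgraph of the Dynkin diagram in which every degree is even. This subgraph is a forest, so it has no edges. Therefore \(\sum n_i\equiv(\gamma,\gamma)/2\pmod2\), and the right-hand side does not depend on the system.

For \ref{two}, by Lemma \ref{lem:free} it suffices to show that \(\fn_L^-\cap\fl_{\psi_L}=0\). This space is graded by height. It vanishes in height \(-1\), because the differentials of the simple roots of \(L\) are linearly independent. In each lower height there is at most one root \(-\gamma\). Write \(\gamma=\alpha+\beta\), with \(\alpha\) simple and \(\beta\) a root. Then \(\psi_L([e_\beta,e_{-\gamma}])\) is \(\pm1\), or possibly \(\pm2\) when \(p=3\), and so is non-zero.
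\end{proof}

\section{Local equivalences}\label{sec:local}

Let \(S\) be the completed local ring of \(\ft^*\) at \(\chi\semi\), and \(\xi\in\ft^*\otimes S\) the tautological point. Let \(\Lambda\subset\ft^*\otimes S\) be the set of solutions of \eqref{eq:AS} for \(\zeta=\xi\). By Hensel's lemma, it is a torsor under \(X^*(T)\otimes\F_p\), and \(U_\xi(\ft)=\prod_\Lambda S\). We use the same letter for a character of \(T\) and its differential. Fix \(\nu\) as in Lemma \ref{lem:roots}\ref{nu}.

For a Noetherian \(S\)-algebra \(R\), put \(Y_R=Y_H\times_{\ft^*}\Spec R\). Its coordinate ring \(\cO_R\) is a polynomial ring over \(R\), and \(\cO_R^T=R\). Let \(\zeta\in Y_H(\cO_R)\) be the tautological point, and put
\[
\cA=U_\zeta(\fg),\qquad \cB=U_\zeta(\fh),\qquad
Z_\lambda=Z^G(\lambda),\qquad Z'_\lambda=Z^H(\lambda+\nu)
\]
for \(\lambda\in\Lambda\). The group \(B_H\) acts compatibly on \(\cO_R\), on these algebras, and on these modules, fixing the canonical generators of the modules. Equivariance will always refer to such compatible rational actions. We do not ask that the derivative of the action agree with the action of \(\fb_H\subset\cB\).

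A \emph{model} over \(R\) is a \(B_H\)-equivariant, invertible \((\cA,\cB)\)-bimodule \(P\), on which the two actions of \(\cO_R\) agree, such that \(P\otimes_\cB Z'_\lambda\) is equivariantly isomorphic to \(Z_\lambda\) for every \(\lambda\in\Lambda\). Models are preserved by base change.

\begin{lemma}\label{lem:local}
Let \(L\) be a Levi subgroup of \(G\) contained in \(H\). If \(\xi(h_\beta)\) is a unit in \(R\) for all \(\beta\in\Phi\setminus\Phi_L\), then there is a model over \(R\).
\end{lemma}

\begin{proof}
By Lemma \ref{lem:geom}\ref{slice}, applied to \(L\subset H\), restriction identifies \(B_H\)-equivariant sheaves on \(Y_R\) with \(B_L\)-equivariant sheaves on \(Y_L\times_{\ft^*}\Spec R\). We work over the latter scheme, where \(\zeta\) vanishes on \(\fl^\perp\).

For a positive system \(\Sigma\supset\Phi_L^+\), write \(Z_\Sigma(\mu)\) for the baby Verma module for \(\fg\) defined by \(\Sigma\), and \(v\) for its generator. Let \(\beta\notin\Phi_L\) be simple in \(\Sigma\). The vector \(e_{-\beta}^{p-1}v\) is a highest-weight vector for \(s_\beta\Sigma\). It is fixed by \(N_L\), because \(N_L\) lies in the unipotent radical of the minimal parabolic subgroup attached to \(\beta\), whose Lie algebra kills all the vectors \(e_{-\beta}^iv\). Moreover,
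\[
e_\beta^{p-1}e_{-\beta}^{p-1}v=\prod_{j=1}^{p-1}j(\mu(h_\beta)-j+1)\,v,
\]
and the scalar is a unit, since \(\prod_{j\in\F_p}(\mu(h_\beta)-j)=\xi(h_\beta)^p\). We thus have an isomorphism \(Z_{s_\beta\Sigma}(\mu+\beta)\cong Z_\Sigma(\mu)\), which is \(B_L\)-equivariant up to a character that does not depend on \(\mu\). A minimal gallery from \(\Phi^+\) to \(\Sigma\) crosses no wall of \(\Phi_L\), so
\[
Z_\lambda\cong Z_\Sigma(\lambda+\rho_{\Phi^+}-\rho_\Sigma),
\]
equivariantly up to a character that does not depend on \(\lambda\).

Choose a parabolic subgroup of \(G\) with Levi subgroup \(L\), and let \(\Sigma\) consist of \(\Phi_L^+\) and the roots of its unipotent radical. Lemma \ref{lem:levi}\ref{ind}, applied to this parabolic subgroup and to its intersection with \(H\), gives equivariant, invertible bimodules \(I_G\) and \(I_H\). By the preceding paragraph and its analogue for \(H\), we have, up to characters,
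\begin{align*}
Z_\lambda&\cong I_G\otimes Z^L(\lambda+\rho_{\Phi^+}-\rho_\Sigma),\\
Z'_\lambda&\cong I_H\otimes Z^L(\lambda+\nu+\rho_{\Psi^+}-\rho_{\Sigma\cap\Psi}).
\end{align*}
The difference of the two weights is
\[
\kappa=(\rho_{\Phi^+}-\rho_{\Psi^+}-\nu)-(\rho_\Sigma-\rho_{\Sigma\cap\Psi})\in\Z\Phi.
\]
Every simple root \(\alpha\) of \(L\) is simple in both \(\Sigma\) and \(\Sigma\cap\Psi\), so \(\kappa(h_\alpha)=0\) by the choice of \(\nu\). Hence \(\kappa\) is an \(L\)-invariant, restricted character of \(\fl\). The equivalence
\[
M\longmapsto I_G\otimes_{U_\zeta(\fl)}\bigl((I_H^{-1}\otimes_\cB M)\otimes_k\kappa\bigr)
\]
carries \(Z'_\lambda\) to \(Z_\lambda\), up to a character of \(B_L\) independent of \(\lambda\). Twisting the equivariant structure on its bimodule by the inverse character gives a model.
\end{proof}

Put \(\delta=\prod_{\alpha\in\Psi^+}\xi(h_\alpha)\), a non-zero element of \(S\). Suppose that \(\delta\) is a unit in \(R\). Then Lemmas \ref{lem:levi}\ref{ind} and \ref{lem:geom}\ref{slice}, with \(K=T\), show that \(\cA=\prod_\lambda\End_{\cO_R}(Z_\lambda)\) and \(\cB=\prod_\lambda\End_{\cO_R}(Z'_\lambda)\). Consequently, every model \(P\) over such an \(R\) satisfies
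\begin{equation}\label{eq:generic}
P\cong\bigoplus_{\lambda\in\Lambda}\Hom_{\cO_R}(Z'_\lambda,Z_\lambda),
\qquad \operatorname{Aut}(P)=\prod_{\lambda\in\Lambda}R^\times.
\end{equation}

\section{Gluing and extension}\label{sec:glue}

The models of Lemma \ref{lem:local} depend on choices and have automorphisms, so they do not come with gluing data. We remove the ambiguity by normalizing them along the section \(\sigma=\xi+\psi_H\in Y_H(S)\).

By Lemma \ref{lem:geom}\ref{flat} and \ref{conj}, the \(S\)-scheme of elements \(b\in B\) such that \(b\cdot(\xi+\psi_G)=\sigma\) is flat, and has a \(k\)-point above the closed point of \(\Spec S\). Let \(S'\) be its local ring at such a point, and \(b\in B(S')\) the tautological element. Put \(\fv=\Ad(b)(\fn^-\otimes S')\). Then \(\sigma\) restricts to a character of \(\fv\), and also to one of \(\fn_H^-\otimes S'\), so we may form the Whittaker modules
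\[
E=U_\sigma(\fg)\otimes_{U_\sigma(\fv)}S'_\sigma,\qquad
E'=U_\sigma(\fh)\otimes_{U_\sigma(\fn_H^-)}S'_\sigma.
\]
The module \(\sigma^*Z_\lambda\) is free of rank one over \(U_\sigma(\fv)\cong U_0(\fn^-)\otimes S'\), and \(U_0(\fn^-)\) has one-dimensional socle. Thus \(\Hom(E,\sigma^*Z_\lambda)\) is free of rank one over \(S'\), compatibly with base change. The same is true of \(\Hom(E',\sigma^*Z'_\lambda)\). Fix generators \(w_\lambda\) and \(w'_\lambda\) of these modules.

A \emph{rigid model} over an \(S'\)-algebra is a model \(P\) together with an isomorphism \(\iota:\sigma^*P\otimes E'\ra E\) of \(U_\sigma(\fg)\)-modules.

Let \(\cU\subset\Spec S'\) be the open set of points \(x\) for which \(\Phi_{\xi(x)}\) has rank at most \(2\). For such a point, \(\Phi_{\xi(x)}\) is contained in \(\Psi\), and is parabolic in \(\Phi\) by Lemma \ref{lem:roots}\ref{three}.

\begin{lemma}\label{lem:exist}
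Over each affine open subset of \(\cU\), the modules \(E\) and \(E'\) are projective generators. Every point of \(\cU\) has an affine neighbourhood over which there is a rigid model.
\end{lemma}

\begin{proof}
Let \(x\) be a geometric point of \(\cU\), and \(L\) the Levi subgroup with root system \(\Phi_{\xi(x)}\). By Lemma \ref{lem:geom}\ref{conj}, the element \(\sigma(x)\) is \(B_H\)-conjugate to \(\xi(x)+\psi_L\). Lemmas \ref{lem:levi}\ref{ind} and \ref{lem:roots}\ref{two} then show that \(p^{\dim N}\) divides the dimension of every \(U_{\sigma(x)}(\fg)\)-module. Hence the simple modules are precisely the baby Verma modules. These are free of rank one over \(U_{\sigma(x)}(\fv)\), so \(\dim\Hom(E(x),M)\) is the length of \(M\), for every \(M\). That is, \(E(x)\) is the direct sum of the indecomposable projective modules, each taken once. The same argument applies to \(E'(x)\).

The modules \(E\) and \(E'\) are free over the base, and their fibres are projective, so they are projective. They are generators because the quotients by their trace ideals have zero fibres.

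Lemma \ref{lem:local} provides a model \(P\) near \(x\). Our description of \(E(x)\) and \(E'(x)\) is Morita invariant, so the projective modules \(\sigma^*P\otimes E'\) and \(E\) have isomorphic geometric fibres at \(x\). By the Noether--Deuring theorem, their fibres over the residue field are isomorphic. Such an isomorphism lifts to a neighbourhood, by projectivity and Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem:unique}
Between any two rigid models \((P_1,\iota_1)\) and \((P_2,\iota_2)\) over an affine open subset \(\Spec R\) of \(\cU\), there is a unique isomorphism.
\end{lemma}

\begin{proof}
Since \(R\) is flat over \(S\), the element \(\delta\) is not a zero divisor in \(R\). Over \(R[\delta^{-1}]\), the modules \(E\) and \(E'\) are isomorphic to \(\bigoplus\sigma^*Z_\lambda\) and \(\bigoplus\sigma^*Z'_\lambda\). By \eqref{eq:generic}, there is therefore a unique isomorphism of rigid models \(f:P_1[\delta^{-1}]\ra P_2[\delta^{-1}]\). By symmetry, it remains only to show that \(f\) carries \(P_1\) into \(P_2\).

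The map \(\sigma^*f\otimes1_{E'}=\iota_2^{-1}\iota_1\) is defined over \(R\). By Lemma \ref{lem:exist}, \(U_\sigma(\fh)\) is a direct summand of a sum of copies of \(E'\), so \(\sigma^*f\) is also defined over \(R\). Write \(f=\delta^{-n}f_0\), where \(f_0\) is a \(B_H\)-invariant section of the vector bundle \(\Hom_{\cO_R}(P_1,P_2)\), and put \(\bar R=R/(\delta^n)\). The reduction \(\bar f_0\) vanishes along \(\sigma\). Being invariant, it pulls back to zero under the orbit map \(B_H\times\Spec\bar R\ra Y_{\bar R}\) of \(\sigma\). By Lemma \ref{lem:geom}\ref{flat} for \(H\), this map is flat, and its image contains the generic point of every fibre over \(\Spec\bar R\), hence every associated point of \(Y_{\bar R}\). Thus \(\bar f_0=0\), as required.
\end{proof}

The rigid models therefore glue to a sheaf \(\cP\) of equivariant, invertible bimodules on the preimage \(\cV\subset Y_{S'}\) of \(\cU\). It has three further properties.

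First, \(\cP\otimes Z'_\lambda\) and \(Z_\lambda\) are equivariantly isomorphic on all of \(\cV\). Indeed, the \(T\)-fixed part of \(Z_\lambda\) over \(R\) is spanned by its generator, so a local isomorphism is unique up to \(R^\times\). There is thus exactly one that carries \(w'_\lambda\) to \(w_\lambda\) by means of \(\iota\), and these isomorphisms glue.

Second, \(\cP\) is \(\Gamma\)-equivariant. The action of \(\Gamma\) on \(\cA\) and \(\cB\) commutes with that of \(B_H\), permutes the \(Z_\lambda\) and the \(Z'_\lambda\) in the same way, and descends to the quotients \(E\) and \(E'\). So the twist of a rigid model by \(\gamma\in\Gamma\) is again a rigid model. The unique isomorphisms of Lemma \ref{lem:unique} then define an action of \(\Gamma\).

Third, the two actions of \(\Lie Z(G)\) on \(\cP\) agree. This can be checked after inverting \(\delta\), where it follows from \eqref{eq:generic}, since \(\nu\in\Z\Phi\) vanishes on \(\Lie Z(G)\).

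\begin{lemma}\label{lem:extend}
The bimodule \(P=H^0(\cV,\cP)\) is a model over \(S'\).
\end{lemma}

\begin{proof}
By Lemma \ref{lem:roots}\ref{three}, the complement of \(\cV\) is the preimage of a closed subset of codimension at least \(3\) in the regular scheme \(\Spec S\). By flat base change,
\begin{equation}\label{eq:depth}
H^0(\cV,\cO_\cV)=\cO_{S'}\qquad\text{and}\qquad H^1(\cV,\cO_\cV)=0.
\end{equation}

Call a module over \(\cB\), respectively \(\cA\), \emph{filtered} if it has a finite filtration with subquotients among the \(Z'_\lambda\), respectively the \(Z_\lambda\). Filtering \(U_\zeta(\fb_H)\) by height and inducing, we see that \(\cB\) and the kernel of each surjection \(\cB\ra Z'_\lambda\) defined by the canonical generator are filtered. The same holds for \(\cA\).

Put \(F(M)=H^0(\cV,\cP\otimes_\cB M)\). If \(M\) is filtered, then \(\cP\otimes M\) is an iterated extension of the free \(\cO_\cV\)-modules \(Z_\lambda|_\cV\), and so has no \(H^1\). Thus \(F\) preserves short exact sequences of filtered modules. It carries \(Z'_\lambda\) to \(Z_\lambda\), and hence filtered modules to filtered modules. The natural map
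\begin{equation}\label{eq:counit}
P\otimes_\cB M\ra F(M)
\end{equation}
is bijective for \(M=\cB\). It is therefore surjective for \(M=Z'_\lambda\), and then, by induction on the length of a filtration, for every filtered \(M\).

All of this applies equally to the inverse bimodule \(\cP^{-1}\). In particular, \(P^-=H^0(\cV,\cP^{-1}\otimes_\cA\cA)\) is a filtered \(\cB\)-module. Its restriction to \(\cV\) is \(\cP^{-1}\), so \(F(P^-)=\cA\), and \eqref{eq:counit} shows that \(P\otimes_\cB P^-\ra\cA\) is surjective. Symmetrically, \(P^-\otimes_\cA P\ra\cB\) is surjective. These are the two pairings of a Morita context, so \(P\) is invertible. Finally, \(P\otimes Z'_\lambda\) and \(Z_\lambda\) are projective over \(\cO_{S'}\), so the equivariant isomorphism between them on \(\cV\) extends, by \eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bimod}]
Specialize \(P\) at the closed point of \(\Spec S'\). We obtain a \(T\)-equivariant family of invertible bimodules \(P(\chi')\), parametrized by \(\chi'\in\chi\semi+(\fh/\fb_H)^*\). They are \(\Gamma\)-equivariant, and the two actions of \(\Lie Z(G)\) on them agree. It remains to show that \(P(\chi)\) is free of rank \(p^m\). This property of \(\chi'\) is open and \(T\)-invariant, and \(\chi\semi\) lies in the closure of \(T\cdot\chi\). We may therefore suppose that \(\chi=\chi\semi\).

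Fix a strictly dominant cocharacter \(\omega\) of \(T\). It grades the two algebras, the bimodule \(P(\chi)\), and the baby Verma modules. Write \(\dim_q\) for graded dimension. For a graded \(U_\chi(\fh)\)-module \(M\), put
\[
\varepsilon(M)=\dim_q(P(\chi)\otimes M)-\dim_q(M)\prod_{\beta\in\Phi^+\setminus\Psi}\ \sum_{i=0}^{p-1}q^{-i\langle\beta,\omega\rangle}.
\]
This Laurent polynomial is additive in \(M\), is compatible with shifts, and vanishes when \(M=Z'_\lambda\). The graded simple modules are the shifts of the graded simple quotients \(L_\lambda\) of the \(Z'_\lambda\), and the kernel of \(Z'_\lambda\ra L_\lambda\) lies in negative degrees. Hence
\[
\varepsilon(L_\lambda)\in\sum_{\mu\in\Lambda}q^{-1}\Z[q^{-1}]\,\varepsilon(L_\mu).
\]
Since \(\Lambda\) is finite, comparison of highest degrees shows that every \(\varepsilon(L_\lambda)\) vanishes. Every simple module over a finite-dimensional \(\Z\)-graded algebra admits a grading, so \(\dim(P(\chi)\otimes M)=p^m\dim M\) for all simple \(M\). As in Section \ref{sec:reduction}, it follows that \(P(\chi)\) is free of rank \(p^m\).
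\end{proof}

This completes the proof of Theorem \ref{thm:main}\ref{morita}.

\section{Divisibility of dimensions}\label{sec:div}

We return to an arbitrary connected reductive group \(G\). The argument for the next lemma is that of Premet and Skryabin \cite{PS99}. We recall it to make clear that it needs no hypothesis on \(p\).

\begin{lemma}\label{lem:PS}
If \(\eta\in\fh^*\) is nilpotent, then \(p^{\dim(\fh/\fh_\eta)/2}\) divides the dimension \(n\) of every simple \(U_\eta(\fh)\)-module.
\end{lemma}

\begin{proof}
Let \(k'\) be an algebraic closure of \(k(t)\), and \(V\supset k\) a valuation ring of \(k'\) whose maximal ideal contains \(t^{-1}\). The divisible group \(k'^\times\) permutes the finitely many nilpotent orbits over \(k'\), so it fixes each of them. Thus \(t\eta\) is conjugate to \(\eta\), and there is a simple \(U_{t\eta}(\fh\otimes k')\)-module \(M\) of dimension \(n\). The operators \(\bar x=t^{-1}x-\eta(x)\) on \(M\), for \(x\in\fh\), satisfy
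\[
[x,\bar y]=t[\bar x,\bar y]=\overline{[x,y]}+\eta([x,y]),\qquad
\bar x^p=t^{1-p}\bigl(\overline{x^{[p]}}+\eta(x^{[p]})\bigr).
\]
The \(V\)-algebra that they generate is therefore a lattice in \(\End(M)\). Its reduction \(C\) is a commutative, local \(k\)-algebra of dimension \(n^2\), in which \(\bar x^p=0\), and on which \(\fh\) acts by derivations. Let \(x_1,\dotsc,x_r\) be a basis of a complement to \(\fh_\eta\). The matrix \(([x_i,\bar x_j])\) is invertible over \(C\), so \(C\) has derivations \(D_i\) with \(D_i\bar x_j=\delta_{ij}\).

We claim that \(C\) is free over \(k[z_1,\dotsc,z_r]/(z_1^p,\dotsc,z_r^p)\), where \(z_i\) acts as \(\bar x_i\). If not, take a minimal set of generators, and a non-zero relation among them whose coefficients involve a monomial of least possible degree. This degree is positive, and applying a suitable \(D_i\) gives a relation involving a monomial of smaller degree. This contradiction proves the claim, so \(p^r\) divides \(n^2\).
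\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{div}]
If \(\Psi\) is closed, then \(\fg_\chi=\fh_\chi=\fh_\eta\) by Lemma \ref{lem:levi}\ref{stab}, so \(d(\chi)=m+\frac12\dim(\fh/\fh_\eta)\). The result follows from Theorem \ref{thm:main}\ref{morita} and Lemma \ref{lem:PS}.

If \(p\) is odd, then \(\Psi\) can fail to be closed only in a component of type \(\mathsf G_2\), with \(p=3\). Such a component belongs to a direct factor of \(G\), and simple modules for a product are tensor products. We may thus suppose that \(G\) has type \(\mathsf G_2\), that \(p=3\), and that \(\Psi\) is the set of short roots. If \(\chi\nilp=0\), then \(d(\chi)=3\), and we apply Lemma \ref{lem:free} to the span of the long positive root vectors.

Suppose that \(\chi\nilp\ne0\). Let \(\alpha\) and \(\beta\) be the short and long simple roots. After applying a rotation in the Weyl group, we may assume that \(\chi\in Y_G\) and \(\chi(e_{-\alpha})\ne0\). We have
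\[
[e_\beta,e_{-\alpha-\beta}]=\pm e_{-\alpha},\qquad
[e_{\alpha+\beta},e_{-2\alpha-\beta}]=\pm2e_{-\alpha},
\]
and \(\chi(h_\gamma)\) is non-zero exactly when \(\gamma\) is long. Conjugating successively by elements of the root groups for \(\beta\), \(\alpha+\beta\), \(3\alpha+\beta\), and \(3\alpha+2\beta\), we can therefore make \(\chi(e_{-\gamma})\) vanish for \(\gamma\) of height \(2\), \(3\), \(4\), and \(5\) in turn.

Let \(\fu\) be \(\fn^-\) if \(\chi(e_{-\beta})\ne0\), and otherwise the span of the \(e_{-\gamma}\) with \(\gamma\in\Phi^+\setminus\{\beta\}\). Suppose that \(\sum c_\gamma e_{-\gamma}\) lies in \(\fu\cap\fg_\chi\). Pairing with \(\ft\) shows that \(c_\alpha=c_\beta=0\). Pairing with \(e_{3\alpha+2\beta}\), \(e_{3\alpha+\beta}\), \(e_{\alpha+\beta}\), and \(e_\beta\) then kills the coefficients of height \(5\), \(4\), \(3\), and \(2\) in turn. By Lemma \ref{lem:free}, every module has dimension divisible by \(3^{\dim\fu}\).

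It remains to see that \(d(\chi)\le\dim\fu\). Since \(\fb\) is isotropic, \(d(\chi)\) is at most \(6\). If \(\chi(e_{-\beta})=0\), then \(\fg_\chi\) contains \(e_\alpha\), the line \(\ker(d\alpha)\subset\ft\), and a non-zero combination of \(e_{2\alpha+\beta}\) and \(e_{3\alpha+\beta}\), each of which pairs only with \(e_{-3\alpha-\beta}\). In that case \(d(\chi)\) is at most \(5\).
\end{proof}

\section{Failure of the conjecture for orbit dimensions}\label{sec:false}

It is known that baby Verma modules with regular nilpotent \(p\)-character can be reducible for \(\mathfrak{sl}_p\); compare the faithfulness hypothesis in \cite{Pre95}, and see \cite{LSW21} for a study of these modules. Theorem \ref{thm:main}\ref{morita} transports this phenomenon to exceptional Lie algebras.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{false}]
In the five cases, \(\Phi\) has a proper subsystem \(\Psi\) of full rank and of type \(\mathsf A_{p-1}^r\), with \(r=2,2,8,4,2\) respectively, such that both \(\Psi\) and \(\Psi^\vee\) are closed. The groups \(X_*(T)/\Z\Psi^\vee\) and \(X^*(T)/\Z\Psi\) are non-trivial subgroups of \((\Z/p\Z)^r\). An embedding of the first in the additive group of \(k\) defines an element \(\chi\semi\in\ft^*\) with \(\Phi_{\chi\semi}=\Psi\). Put \(\chi=\chi\semi+\psi_H\). By Lemma \ref{lem:geom}\ref{flat} and \ref{conj}, its orbit has dimension \(|\Phi|\). By Theorem \ref{thm:main}\ref{morita}, it suffices to find a reducible \(U_{\psi_H}(\fh)\)-module of dimension \(p^{|\Psi^+|}\).

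Consider the baby Verma modules \(Z(\lambda)\), with \(\lambda\in\Z\Psi\otimes\F_p\), for the adjoint group \(H_{\rm ad}=\PGL_p^r\) and the \(p\)-character \(\psi_{H_{\rm ad}}\). If \(\alpha\) is simple and \(n\) is a positive integer congruent to \(\lambda(h_\alpha)+1\), then \(e_{-\alpha}^nv\) is a highest-weight vector in \(Z(\lambda)\). It is a generator, because \(e_{-\alpha}^p=1\). Thus \(Z(\lambda)\) depends only on the orbit of \(\lambda\) under the dot action of the Weyl group.

There is a non-zero \(\gamma\) in the kernel of \(\Z\Psi\otimes\F_p\ra X^*(T)\otimes\F_p\). It kills the coroots of \(\Psi\), so it is an \(\F_p\)-linear combination of the trace characters of the factors \(\pgl_p\), and it vanishes on the image of \(\fh\). Adding a multiple of \((1,\dotsc,1)\) to \((p-1,\dotsc,1,0)\) permutes the entries modulo \(p\), so \(\gamma\) lies in the dot orbit of \(0\). Therefore \(Z(0)\otimes\gamma=Z(\gamma)\) is isomorphic to \(Z(0)\). Such an isomorphism is a linear operator on \(Z(0)\) that commutes with \(\fh\), and it is not scalar, since \(\gamma\ne0\). By Schur's lemma, \(Z(0)\) is reducible as an \(\fh\)-module.
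\end{proof}

\begin{thebibliography}{LSW21}

\bibitem[AJS94]{AJS94}
H.~H. Andersen, J.~C. Jantzen, and W.~Soergel, \emph{Representations of quantum groups at a \(p\)th root of unity and of semisimple groups in characteristic \(p\): independence of \(p\)}, Ast\'erisque \textbf{220} (1994).

\bibitem[BdS49]{BdS49}
A.~Borel and J.~de~Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem[Fie06]{Fie06}
P.~Fiebig, \emph{The combinatorics of category \(\cO\) over symmetrizable Kac--Moody algebras}, Transform. Groups \textbf{11} (2006), 29--49.

\bibitem[FP88]{FP88}
E.~M. Friedlander and B.~J. Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. \textbf{110} (1988), 1055--1093.

\bibitem[HS85]{HS85}
D.~F. Holt and N.~Spaltenstein, \emph{Nilpotent orbits of exceptional Lie algebras over algebraically closed fields of bad characteristic}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 330--350.

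\bibitem[Kos78]{Kos78}
B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[KW76]{KW76}
V.~Kac and B.~Weisfeiler, \emph{Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic \(p\)}, Indag. Math. \textbf{38} (1976), 136--151.

\bibitem[LSW21]{LSW21}
B.~Liu, B.~Shu, and X.~Wen, \emph{Irreducible modules of \(\mathfrak{sl}_{mp}\) in characteristic \(p\) with regular or subregular nilpotent \(p\)-character}, arXiv:2110.07095.

\bibitem[LY20]{LY20}
G.~Lusztig and Z.~Yun, \emph{Endoscopy for Hecke categories, character sheaves and representations}, Forum Math. Pi \textbf{8} (2020), e12.

\bibitem[Pre95]{Pre95}
A.~Premet, \emph{Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. \textbf{121} (1995), 79--117.

\bibitem[Pre97]{Pre97}
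A.~Premet, \emph{Support varieties of non-restricted modules over Lie algebras of reductive groups}, J. London Math. Soc. (2) \textbf{55} (1997), 236--250; corrigenda and addenda, arXiv:0711.2128.

\bibitem[PS99]{PS99}
A.~Premet and S.~Skryabin, \emph{Representations of restricted Lie algebras and families of associative \(\mathcal L\)-algebras}, J. Reine Angew. Math. \textbf{507} (1999), 189--218.

\bibitem[Shi26]{Shi26}
Y.~Shi, \emph{Simple modules of restricted Lie algebras}, arXiv:2612.08351.

\bibitem[Soe90]{Soe90}
W.~Soergel, \emph{Kategorie \(\cO\), perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\bibitem[SS70]{SS70}
T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math., vol. 131, Springer, 1970, pp.~167--266.

\bibitem[ST26]{ST26}
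L.~Spice and C.-C. Tsai, \emph{Jordan decompositions in Lie algebras and their duals}, arXiv:2601.07168.

\bibitem[WK71]{WK71}
B.~Weisfeiler and V.~Kac, \emph{Irreducible representations of Lie \(p\)-algebras}, Funct. Anal. Appl. \textbf{5} (1971), 111--117.

\bibitem[Xue14]{Xue14}
T.~Xue, \emph{Nilpotent coadjoint orbits in small characteristic}, J. Algebra \textbf{397} (2014), 111--140.

\end{thebibliography}
\end{document}
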